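\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of Well-posedness for the Colin--Ghidaglia Boundary Value Problem of the Korteweg-de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kramer, Rivas and Zhang that the Korteweg-de Vries equation on $(0,L)$, with the boundary conditions of Colin and Ghidaglia, is locally well-posed in $H^s$ for $s>-\frac34$. The proof covers all $s>-1$. We measure the distance to the characteristic curve by $|\xi-\tau^{1/3}|$, which reduces the bilinear estimate to Young's inequality. We also show that for $s\le-\frac12$ the data have to be understood as distributions on closed intervals.
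\end{abstract}

\section{Introduction}

Our subject is the following initial-boundary value problem (IBVP) for the Korteweg-de Vries (KdV) equation:
\begin{equation}\label{P}
\begin{cases}
u_t+u_x+u_{xxx}+uu_x=0,\qquad u(x,0)=\phi(x),& 0<x<L,\ t>0,\\
u(0,t)=h_1(t),\quad u_x(L,t)=h_2(t),\quad u_{xx}(L,t)=h_3(t).
\end{cases}
\end{equation}
It describes a channel that is driven at one end and left free at the other. Colin and Ghidaglia \cite{CG} solved it for $\phi\in H^1$, and for $\phi\in L^2$ when $\vec h=(h_1,h_2,h_3)$ vanishes. They asked whether Sobolev spaces of negative order can be reached. Two answers are known.

\medskip\noindent
{\bf Theorem A} (Kramer, Rivas and Zhang \cite{KRZ}). \emph{Let $s>-\frac34$, $s\ne\frac12,\frac32,\dots$. Then \eqref{P} is locally well-posed, with a Lipschitz solution map, for compatible data}
\[
\phi\in H^s(0,L),\quad h_1\in H^{\frac{s+1}3}(0,T),\quad h_2\in H^{\frac s3}(0,T),\quad h_3\in H^{\frac{s-1}3}(0,T).
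\]
\emph{The solution exists and is unique in $C_tH^s_x\cap L^2_tH^{s+1}_x$ if $s\ge0$, and in the intersection of $C_tH^s_x$ with a Bourgain space if $s<0$.}

\medskip\noindent
{\bf Theorem B} (Jia, Rivas and Zhang \cite{JRZ}). \emph{For mild solutions, local well-posedness extends to $s>-1$.}

\medskip
The proof of Theorem A imports the Kenig--Ponce--Vega bilinear estimate \cite{KPV96}, trace estimates from \cite{CK,Hol}, and the extension of boundary operators from \cite{BSZ06}. It needs a separate contraction argument and a variable-coefficient linear theory for $s\ge0$. The known route to $s>-1$ is due to Bona, Sun and Zhang \cite{BSZ09}, who treated Dirichlet conditions. It converts the problem into one for the KdV--Burgers equation and adapts the theory of Molinet and Ribaud \cite{MR}. Theorem B combines this hidden dissipation with sharp trace estimates. (We know \cite{JRZ} only through its abstract and the summary in \cite{CSZ}.)

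The proof below has one contraction argument and quotes no dispersive estimate. It uses only textbook facts about Sobolev spaces and the inequalities of Young and Hilbert.

\medskip
We first fix the setting. Put $Q_T=(0,L)\times(0,T)$ and $\B u=(u(0,\cdot),u_x(L,\cdot),u_{xx}(L,\cdot))$. For an interval $I$, the space $H^s(I)$ consists of restrictions of elements of $H^s(\R)$, with the quotient norm. Let
\[
\HH^s(I)=H^{\frac{s+1}3}(I)\times H^{\frac s3}(I)\times H^{\frac{s-1}3}(I),\qquad
Z_{s,T}=C([0,T];H^s(0,L))\cap L^2(0,T;H^{s+1}(0,L)).
\]
For $s>-\frac12$ the data space is $D_{s,T}=H^s(0,L)\times\HH^s(0,T)$. For $-1<s\le0$ it is the closure of $C_c^\infty(0,L)\times C_c^\infty(0,T)^3$ in $H^s(\R)\times\HH^s(\R)$. The two definitions agree where both apply.

With $\la\xi\ra=(1+\xi^2)^{1/2}$, the Bourgain norms are
\[
\|w\|_{X_{s,b}}=\|\la\xi\ra^s\la\tau-\xi^3-a\xi\ra^b\hat w\|_{L^2(\R^2)},\qquad
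\|w\|_{X^\alpha_{s,b}}=\|w\|_{X_{s,b}}+\|\la\tau\ra^\alpha\hat w\|_{L^2(|\xi|\le1)}.
\]
Here $a$ is any fixed real number; both $a=1$ and $a=-1$ occur in \cite{KRZ}. The spaces of restrictions to $Q_T$ are denoted by $X^T_{s,b}$ and $X^{\alpha,T}_{s,b}$.

We regard \eqref{P} as the linear problem
\begin{equation}\label{Lin}
u_t+u_{xxx}=F_x,\qquad u(\cdot,0)=\phi,\qquad \B u=\vec h
\end{equation}
with the flux $F=-\frac12(u+1)^2$. Given $F\in C([0,L];L^1(0,T))$, we say that $u\in L^2(Q_T)$ \emph{solves} \eqref{Lin} if
\begin{multline}\label{weak}
\iint_{Q_T}\big(u(\psi_t+\psi_{xxx})-F\psi_x\big)\,dx\,dt+\int_0^TF(L,t)\psi(L,t)\,dt\\
+\la\phi,\psi(\cdot,0)\ra+\la h_1,\psi_{xx}(0,\cdot)\ra+\la h_2,\psi_x(L,\cdot)\ra-\la h_3,\psi(L,\cdot)\ra=0
\end{multline}
for every $\psi\in C^\infty(\overline{Q_T})$ that vanishes near $t=T$ and satisfies $\psi(0,t)=\psi_x(0,t)=\psi_{xx}(L,t)=0$. A \emph{solution of} \eqref{P} is a function $u\in C([0,L];L^2(0,T))$ that solves \eqref{Lin} with $F=-\frac12(u+1)^2$.

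For $u\in C([0,T];L^2(0,L))$ and data in $D_{0,T}$, \eqref{weak} is equivalent to \eqref{Lin} in the sense of distributions. Indeed, the equation makes $u,u_x,u_{xx}$ continuous in $x\in[0,L]$ with values in $\mathcal D'(0,T)$. Green's formula then gives \eqref{weak} when $\psi$ vanishes near $t=0$. A cutoff in $t$ removes this restriction, because $C_c^\infty(0,T)$ is dense in $H^{1/3}(0,T)$.

\begin{defn}
Let $\phi_0=\phi$ and $\phi_{n+1}=-\phi_n'''-\phi_n'-\frac12\sum_{l=0}^n\binom nl(\phi_l\phi_{n-l})'$. Put $x_0=0$ and $x_1=x_2=L$. The data $(\phi,\vec h)\in D_{s,T}$ are \emph{$s$-compatible} if
\[
\phi_n^{(j)}(x_j)=h_{j+1}^{(n)}(0)\qquad\text{whenever } j\in\{0,1,2\},\ n\ge0,\ 3n+j<s-\tfrac12 .
\]
\end{defn}

These are the usual conditions, which every solution in $Z_{s,T}$ must satisfy. (The corresponding formulas in \cite{KRZ} contain misprints.)

\begin{thm}\label{T1}
Let $s\ge0$, $s\ne\frac12,\frac32,\dots$, and let $T,r>0$. There is $T^*\in(0,T]$ such that \eqref{P} has a solution $u\in Z_{s,T^*}$ for all $s$-compatible data with $\|(\phi,\vec h)\|_{D_{s,T}}\le r$. It is the only solution in $Z_{0,T^*}$, and the solution map is Lipschitz into $Z_{s,T^*}$.
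\end{thm}

\begin{thm}\label{T2}
Let $-1<s<0$, $\frac{2-s}6<b<\frac12<\alpha\le\frac{2s+5}6$, and $T,r>0$. There is $T^*\in(0,T]$ such that \eqref{P} has a solution
\[
u\in Z_{s,T^*}\cap X^{\alpha,T^*}_{s,b}
\]
for all data with $\|(\phi,\vec h)\|_{D_{s,T}}\le r$. It is the only solution in $X^{T^*}_{s,b}$, and the solution map is Lipschitz into the displayed space.
\end{thm}

Two comments relate these statements to Theorem A.
\begin{itemize}
\item[(i)] They contain Theorems 1.2 and 1.3 of \cite{KRZ}, including the uniqueness classes, and reach the range of Theorem B. For $s<0$, \cite{KRZ} works with the Duhamel form of \eqref{P}. That form is equivalent to \eqref{weak}, since the solution operator of Proposition \ref{lin}(i) is the continuous extension of Duhamel's formula from smooth data.
\item[(ii)] For $s\le-\frac12$ the meaning of the data spaces matters, and \cite{KRZ} does not specify it. Section 4 shows that Theorem A is false in this range if quotient norms are used without further convention. At $s=-\frac12$, our space $D_{s,T}$ is the one given by the Lions--Magenes definition $H^{-1/2}=(H_0^{1/2})'$. For $s<-\frac12$, data in the quotient spaces are covered as soon as a bounded linear extension to $D_{s,T}$ is fixed; Section 4 provides one.
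\end{itemize}

The proof rests on three points.

\smallskip\noindent
(1) On a bounded interval the natural weight is $\la\xi\ra^2+|\tau-\xi^3|$. This is the weight of \cite{MR}, and it is produced by Kato's exponential weight \cite{Kato}, as in \cite{BSZ09}. We factor it and use $m=1+|\xi-\tau^{1/3}|$ as the modulation. A variant of the bilinear estimate of \cite{MR} then follows, for all $s>-1$ at once, from Young's inequality in $\xi$ and then in $\tau$ (Lemma \ref{bil}).

\smallskip\noindent
(2) One lemma on sums of exponentials handles both the initial and the boundary data (Lemma \ref{wave}). The Laplace transform formula is that of \cite{BSZ03}, and the substitution $\tau=\xi^3$ is that of \cite{KPV91}. Boundary layers are extended by a rescaled cutoff as in \cite{ET}; see also \cite{Cav}.

\smallskip\noindent
(3) A cutoff in $x$ maps the Bourgain space into our spaces (Lemma \ref{loc}), which gives uniqueness in the class of \cite{KRZ}. The bilinear estimate gains derivatives, so higher regularity follows by reapplying the linear theory.

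\smallskip
Section 2 treats \eqref{Lin}, and Section 3 proves the two theorems. Section 4 discusses the data spaces and the endpoint.

\section{Linear Problems}

Fix real functions $\eta,\zeta\in C_c^\infty(\R)$, equal to $1$ near $[0,L]$ and near $[0,T]$ respectively, and put $\chi=\eta(x)\zeta(t)$. Data and solutions are real, and we tacitly take real parts in complex formulas. We use two facts from \cite[Chapter 1, \S11]{LM}.
\begin{itemize}
\item[(S1)] If $|q|<\frac12$, multiplication by the indicator of an interval is bounded on $H^q(\R)$, uniformly in the interval.
\item[(S2)] If $q>-\frac12$ and $q-\frac12\notin\mathbb Z$, extension by zero to $t<0$ is bounded from the subspace $\{g\in H^q(0,T): g^{(n)}(0)=0\text{ for }0\le n<q-\frac12\}$ into $H^q(-\infty,T)$.
\end{itemize}

Let $k=\tau^{1/3}$ be the real cube root, and set
\[
\rho=1+|k|,\qquad m=1+|\xi-k|,\qquad \Lambda=1+|\xi|+|k|.
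\]
Thus $\rho,m,\la\xi\ra\le\Lambda$, and $\|g\|_{H^{q/3}(\R)}\approx\|\rho^q\hat g\|_{L^2_\tau}$. Write $\tau-\xi^3=(k-\xi)(k^2+k\xi+\xi^2)$ and consider $|\xi-k|\le1$ and $|\xi-k|>1$ separately. This gives
\begin{equation}\label{fac}
\la\xi\ra^2+|\tau-\xi^3|\approx m\Lambda^2 .
\end{equation}
Since $m\le\Lambda$, the Cauchy--Schwarz inequality gives, for $\delta>0$ and uniformly in $\tau$,
\begin{equation}\label{CS}
\|f\|_{L^1_\xi}\lesssim\|\Lambda^\delta m^{1/2}f\|_{L^2_\xi}.
\end{equation}
We use three spaces on $\R^2$, for factors, fluxes and solutions respectively:
\begin{align*}
\|w\|_{Y^\sigma}&=\|\Lambda^\sigma m^{1/2}\hat w\|_{L^2},\\
\|F\|_{N^s}&=\|\Lambda^sm^{-1/2}\hat F\|_{L^2}+\|\rho^{s-1}\hat F\|_{L^2_\tau L^1_\xi},\\
\|u\|_{E^s}&=\|\la\xi\ra^{-1}\Lambda^{s+2}m^{1/2}\hat u\|_{L^2}+\sup_t\|u(\cdot,t)\|_{H^s(\R)}.
\end{align*}
Elements of $E^s$ are required to be continuous in $t$ with values in $H^s(\R)$. A translation by $(\xi',\tau')$ changes each of $\rho,m,\Lambda,\la\xi\ra$ by at most a factor $C(1+|\xi'|+|\tau'|)$. Hence multiplication by a function in $C_c^\infty(\R^2)$ is bounded on all three spaces.

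For $s>-1$, comparison of weights together with \eqref{fac} and \eqref{CS} gives
\begin{equation}\label{emb}
E^s\subset Y^{s+1}\subset L^2_tH^{s+1}_x\cap C_xL^2_t,\qquad
E^s\subset X^\alpha_{s,b}\quad\Big(b\le\tfrac12,\ \alpha\le\tfrac{2s+5}6\Big).
\end{equation}
For the last inclusion, note that the weight of $E^s$ dominates $\la\xi\ra^s(m\Lambda^2)^{1/2}$, and is comparable to $\rho^{s+5/2}$ when $|\xi|\le1$.

\subsection{The boundary integral operators}

\begin{lem}\label{wave}
Let $s>-1$ and $x_*\in\{0,L\}$. Let $\mu(\tau)$ be measurable on $J\subset\R$, with $|\mu|\approx\rho$. Assume that on $J$ either
\begin{itemize}
\item[(a)] $|\mu-ik|\lesssim1$; or
\item[(b)] $-\re\mu\approx\rho$ and $x_*=0$, or $\re\mu\approx\rho$ and $x_*=L$.
\end{itemize}
Then the function $\int_Je^{i\tau t+\mu(x-x_*)}c(\tau)\,d\tau$, $0\le x\le L$, has an extension $w$ to $\R^2$ that is linear in $c$ and satisfies $\|w\|_{E^s}\lesssim\|\rho^{s+1}c\|_{L^2}$.
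\end{lem}

\begin{proof}
In case (a) put $R=1$ and $K=\eta(x)e^{\mu(x-x_*)}$. In case (b) put $R=\rho$ and $K=\Theta(\pm\rho(x-x_*))e^{\mu(x-x_*)}$. Here $\Theta$ is smooth, equals $1$ on $[0,\infty)$ and $0$ on $(-\infty,-1]$, and the sign is $+$ exactly when $x_*=0$.

In both cases $e^{-ik(x-x_*)}K$, as a function of $R(x-x_*)$, stays in a bounded subset of the Schwartz space. Therefore $w=\partial_x\int_Je^{i\tau t}K\mu^{-1}c\,d\tau$ is an extension, and for every $n$
\[
|\hat w|\lesssim|\xi|\,\rho^{-1}|c|\,R^{-1}A^{-n},\qquad A=1+|\xi-k|/R .
\]
Since $m\le RA$ and $\Lambda\le2\rho A$,
\[
\int\la\xi\ra^{-2}\Lambda^{2s+4}m|\hat w|^2d\xi\lesssim\rho^{2s+2}|c|^2\int R^{-1}A^{-2}d\xi\lesssim\rho^{2s+2}|c|^2 .
\]
This bounds the first part of the norm. For the second part, $d\tau=3k^2dk$ gives
\[
\la\xi\ra^s\int|\hat w|\,d\tau\lesssim\int R^{-1}A^{-2}g(k)\,dk,\qquad g=\rho^sk^2|c|,\qquad\|g\|_{L^2(dk)}\le\|\rho^{s+1}c\|_{L^2(d\tau)} .
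\]
The kernel $R^{-1}A^{-2}$ equals $m^{-2}$ in case (a), and is at most $2/(|\xi|+|k|)$ in case (b). It is bounded on $L^2$ by Young's or Hilbert's inequality. So $\la\xi\ra^s\hat w\in L^2_\xi L^1_\tau$, which gives both boundedness and continuity in $H^s$.
\end{proof}

\begin{lem}\label{bdr}
Let $s>-1$. There is a bounded linear map $W$ from the elements $\vec g$ of $\HH^s(\R)$ supported in $[0,\infty)$ into $E^s$, such that $W\vec g$ solves \eqref{Lin} with $\phi=0$, $F=0$ and $\vec h=\vec g$.
\end{lem}

\begin{proof}
By density we may take $\vec g\in C_c^\infty(0,\infty)^3$. Let $\tilde g_j(\lambda)$ be the Laplace transforms. For $\re\lambda>0$ put $\nu=\lambda^{1/3}$, with $|\arg\nu|<\pi/6$, and let $\omega=e^{i\pi/3}$. The roots of $\mu^3+\lambda=0$ are $-\nu$, $\omega\nu$ and $\bar\omega\nu$, and the last two have positive real part. Set
\[
w=\frac1{2\pi}\int_\R e^{\lambda t}\big(c_1e^{-\nu x}+c_2e^{\omega\nu(x-L)}+c_3e^{\bar\omega\nu(x-L)}\big)d\tau,\qquad\lambda=\gamma+i\tau,
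\]
where
\[
\begin{pmatrix}1&e^{-\omega\nu L}&e^{-\bar\omega\nu L}\\-e^{-\nu L}&\omega&\bar\omega\\e^{-\nu L}&\omega^2&\bar\omega^2\end{pmatrix}
\begin{pmatrix}c_1\\c_2\\c_3\end{pmatrix}=
\begin{pmatrix}\tilde g_1\\\tilde g_2/\nu\\\tilde g_3/\nu^2\end{pmatrix}.
\]
All entries have modulus at most $1$, and the determinant is $-i\sqrt3+O(e^{-L\re\nu})$. Fix $\gamma$ so large that the inverse matrix is bounded on $\re\lambda\ge\gamma$. The $c_j$ are then holomorphic and rapidly decreasing in this half-plane. So $w$ is smooth for $0\le x\le L$, satisfies $w_t+w_{xxx}=0$ and $\B w=\vec g$, and vanishes for $t\le0$ (move the contour to the right).

On the line $\re\lambda=\gamma$ we have $|\nu|\approx\rho$, so $\|\rho^{s+1}c_j\|_{L^2}\lesssim\|\vec g\|_{\HH^s(\R)}$. The root $-\nu$ is of type (b) in Lemma \ref{wave}. For $\tau\ge0$, the root $\bar\omega\nu$ is of type (b), because its argument lies in $[-\pi/3,-\pi/6]$. The root $\omega\nu$ is then of type (a), because $\omega(i\tau)^{1/3}=ik$ and $|\nu-(i\tau)^{1/3}|\le\gamma^{1/3}$. For $\tau<0$ these two roots exchange roles. Thus $e^{-\gamma t}w$ has an extension in $E^s$, and we let $W\vec g$ be its product with $\chi e^{\gamma t}$.
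\end{proof}

\subsection{Linear estimates}

\begin{lem}\label{free}
Let $s>-1$. There is a bounded linear map $V:H^s(\R)\to E^s$ such that $V\phi=\zeta(t)e^{-t\partial_x^3}\phi$ for $0\le x\le L$, and $\|\B V\phi\|_{\HH^s(\R)}\lesssim\|\phi\|_{H^s(\R)}$. If $s\le0$ and $\phi\in C_c^\infty(0,L)$, then also
\begin{equation}\label{cut}
\|\one_{t>0}\B V\phi\|_{\HH^s(\R)}\lesssim\|\phi\|_{H^s(\R)}.
\end{equation}
\end{lem}

\begin{proof}
Let $v=e^{-t\partial_x^3}\phi$. The frequencies $|\xi|\le1$ contribute a smooth function whose derivatives are all $O(\|\phi\|_{H^s})$; we multiply it by $\chi$. The remaining part is
\[
\int_{|\tau|>1}e^{i\tau t+ikx}c\,d\tau,\qquad c=\frac{\hat\phi(k)}{6\pi k^2},\qquad\|\rho^{s+1}c\|_{L^2}\lesssim\|\phi\|_{H^s}.
\]
We extend it by Lemma \ref{wave}(a) and multiply by $\chi$. The trace bounds follow from Plancherel's theorem in $t$.

In \eqref{cut}, the first two components are covered by (S1). For the third, take $\lambda=\gamma+i\tau$ and $\nu$ as above, and let $y=\int_0^\infty e^{-\lambda t}v\,dt$. Then $y\in H^\infty(\R)$ and $\lambda y+y'''=\phi$, so $y$ is a multiple of $e^{-\nu x}$ for $x\ge L$. Multiplying the equation by $e^{\nu(x-L)}$ and integrating over $x<L$ gives
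\[
3y''(L)=\int_0^Le^{\nu(x-L)}\phi(x)\,dx .
\]
Apply Lemma \ref{wave}(b) at $t=0$, with $-s$ in place of $s$. For compactly supported $c$ it gives
\[
\Big|\int y''(L)\,c\,d\tau\Big|\lesssim\|\phi\|_{H^s(\R)}\Big\|\int e^{\nu(x-L)}c\,d\tau\Big\|_{H^{-s}(0,L)}\lesssim\|\phi\|_{H^s(\R)}\|\rho^{1-s}c\|_{L^2}.
\]
By duality $\|\rho^{s-1}y''(L)\|_{L^2_\tau}\lesssim\|\phi\|_{H^s(\R)}$. Since $y''(L)$ is the Fourier transform of $e^{-\gamma t}\one_{t>0}v_{xx}(L,t)$, this proves \eqref{cut}.
\end{proof}

\begin{lem}\label{force}
Let $-1<s<s'$. There is a bounded linear map $G:N^{s'}\to E^s$ such that $(\partial_t+\partial_x^3)GF=F_x$ near $\overline{Q_T}$ and $\|\B GF\|_{\HH^s(\R)}\lesssim\|F\|_{N^{s'}}$. If $F$ vanishes for $t<0$, so does $GF$.
\end{lem}

\begin{proof}
Put $f=e^{x-2t}\chi F$ and $GF=\chi e^{2t-x}z$, where
\[
\hat z=\frac{(i\xi-1)\hat f}{p},\qquad p=2+i\tau+(i\xi-1)^3=1+3\xi^2+i(\tau-\xi^3+3\xi).
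\]
Then $(\partial_t+\partial_x^3)(e^{2t-x}z)=(\chi F)_x$. Since $\re p>0$, the inverse transform of $1/p$ is supported in $t\ge0$, which gives the last assertion.

By \eqref{fac}, $|p|\approx m\Lambda^2$. This bounds the first part of $\|z\|_{E^s}$ at once. Let $\delta=s'-s$ and $g=\Lambda^{s'}m^{-1/2}|\hat f|\in L^2$. Then
\[
\la\xi\ra^s|\hat z|\lesssim\Lambda^{-1-\delta}m^{-1/2}g,\qquad\int\Lambda^{-2-2\delta}m^{-1}d\tau\le3\int m^{-1-2\delta}dk\lesssim1 .
\]
So $\la\xi\ra^s\hat z\in L^2_\xi L^1_\tau$, which bounds the second part. Finally, for $j=0,1,2$,
\[
\rho^{s+1-j}|\xi|^j|\hat z|\lesssim\rho^{s+1-j}\Lambda^{j-1}m^{-1}|\hat f|\lesssim
\begin{cases}\Lambda^{-\delta}m^{-1/2}g,&|\xi|\le2\rho\quad(\text{where }\Lambda\approx\rho),\\ \rho^{s-1}|\hat f|,&|\xi|>2\rho\quad(\text{where }\Lambda\approx m).\end{cases}
\]
Both bounds lie in $L^2_\tau L^1_\xi$, by \eqref{CS} and by the definition of $N^{s'}$. Hence $\partial_x^jz$ is bounded and continuous in $x$ with values in $H^{(s+1-j)/3}(\R)$.
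\end{proof}

\begin{lem}\label{uniq}
For any $T>0$, problem \eqref{Lin} has at most one solution in $L^2(Q_T)$.
\end{lem}

\begin{proof}
Let $u$ be a solution with zero data and zero flux. For $\varphi\in C_c^\infty(0,\infty)$ and $t<T$ put $v(x,t)=\int_0^Tu(x,t')\varphi(t-t')\,dt'$. Testing \eqref{weak} with $\psi_0(x)\varphi(t-t')$ shows that $v_t+v_{xxx}=0$, so $v$ is smooth, and then that $\B v=0$. Thus $\frac d{dt}\int_0^Lv^2dx=-v_x(0,t)^2\le0$. As $v(\cdot,0)=0$, we get $v=0$. Since $\varphi$ is arbitrary, $u=0$.
\end{proof}

\begin{prop}\label{lin}
Let $-1<s<s'$ with $s\ne\frac12,\frac32,\dots$. Let $(\phi,\vec h)\in D_{s,T}$ and $F\in N^{s'}\cap C_xL^1_t$. In each case below, $S=S(\phi,\vec h,F)$ is linear in its arguments and
\[
\|S\|_{E^s}\lesssim\|(\phi,\vec h)\|_{D_{s,T}}+\|F\|_{N^{s'}} .
\]
\begin{itemize}
\item[(i)] If $s\le0$ and $F=0$ for $t<0$, then \eqref{Lin} is solved by
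\[
S=GF+V\phi+W\big(\vec h-\B GF-\one_{t>0}\B V\phi\big).
\]
\item[(ii)] If $s>0$, let $\phi\mapsto\phi^*\in H^s(\R)$ be a bounded linear extension, and put
\[
y=GF+V\big(\phi^*-GF(\cdot,0)\big),\qquad\vec g=\vec h-\B y,\qquad S=y+W\Pi\vec g .
\]
Here $\Pi$ is the orthogonal projection of $\HH^s(0,T)$ onto the subspace defined by
\begin{equation}\label{van}
g_{j+1}^{(n)}(0)=0\qquad\text{whenever } 3n+j<s-\tfrac12,
\end{equation}
followed by a bounded linear extension to $\R$ that vanishes for $t<0$. If $\vec g$ satisfies \eqref{van}, then $S$ solves \eqref{Lin}.
\end{itemize}
\end{prop}

\begin{proof}
The bounds follow from Lemmas \ref{bdr}--\ref{force}. In (i), the map $\phi\mapsto\one_{t>0}\B V\phi$ is extended by continuity using \eqref{cut}. In (ii), the extension in $\Pi$ exists by (S2).

In (i), if the data are in $C_c^\infty$ and $F$ is smooth, then $GF$ and $V\phi$ are classical solutions, and $S$ solves \eqref{Lin} by linearity. In general, approximate the data, mollify $F$ with a kernel supported in $t>0$, and pass to the limit in \eqref{weak}.

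In (ii), $y\in C([0,T];L^2(0,L))$ solves \eqref{Lin} with data $(\phi,\B y)$, and $W\Pi\vec g$ solves it with data $(0,\vec g)$ and zero flux.
\end{proof}

\section{Nonlinear Problem}

The next lemma is the heart of the proof.

\begin{lem}\label{bil}
If $\sigma>0$ and $s<\min(\sigma,2\sigma-1)$, then $\|vw\|_{N^s}\lesssim\|v\|_{Y^\sigma}\|w\|_{Y^\sigma}$.
\end{lem}

\begin{proof}
Write $(\xi,\tau)=(\xi_1,\tau_1)+(\xi_2,\tau_2)$, index the weights accordingly, and let $\rho_*=\min(\rho,\rho_1,\rho_2)$. Let $A\le B\le C$ be the numbers $|k_1|,|k_2|,|k|$ in increasing order. Then $A^3+B^3=C^3$, so $C-B=A^3/(C^2+CB+B^2)\le A/3$, and
\[
|k_1+k_2-k|=A+B-C\ge\tfrac23A .
\]
On the other hand, $k_1+k_2-k=(\xi-k)-(\xi_1-k_1)-(\xi_2-k_2)$. Hence $\rho_*\lesssim m+m_1+m_2$, and so
\begin{equation}\label{res}
m^{-1/2}\lesssim\rho_*^{-1/2}\big(m_1^{1/2}+m_2^{1/2}\big).
\end{equation}

Choose $\theta\in(0,\sigma)$ with $s<\min(\theta,2\theta-1)$. Then
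\begin{equation}\label{wts}
(\Lambda^s+\rho^s)\Lambda_1^{-\theta}\Lambda_2^{-\theta}\lesssim\rho_*^{s-2\theta}.
\end{equation}
For $s\le0$ this holds because no exponent is positive. For $s>0$, first use $\rho\le\Lambda\le2\max(\Lambda_1,\Lambda_2)$, and then $s<\theta$.

Put $f_1=\Lambda^\theta|\hat v|$, $f_2=\Lambda^\theta|\hat w|$ and $a_j(\tau)=\|f_j\|_{L^1_\xi}+\|m^{1/2}f_j\|_{L^2_\xi}$. By \eqref{CS}, $\|a_1\|_{L^2}\lesssim\|v\|_{Y^\sigma}$ and $\|a_2\|_{L^2}\lesssim\|w\|_{Y^\sigma}$. Now use \eqref{res}, \eqref{wts} and Young's inequality in $\xi$, in the forms $L^2*L^1\subset L^2$ and $L^1*L^1\subset L^1$. For each $\tau$ we get
\[
\|\Lambda^sm^{-1/2}\widehat{vw}\|_{L^2_\xi}+\rho^{s-1}\|\widehat{vw}\|_{L^1_\xi}\lesssim\int\rho_*^{-\kappa}a_1(\tau_1)a_2(\tau-\tau_1)\,d\tau_1,\qquad\kappa=2\theta-s+\tfrac12>\tfrac32 .
\]
The right side is at most
\[
\rho^{-\kappa}(a_1*a_2)+(\rho^{-\kappa}a_1)*a_2+a_1*(\rho^{-\kappa}a_2).
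\]
Since $\kappa>\frac32$, we have $\rho^{-\kappa}\in L^2(d\tau)$. By Young's inequality in $\tau$, each of the three terms has $L^2$ norm at most $\|\rho^{-\kappa}\|_{L^2}\|a_1\|_{L^2}\|a_2\|_{L^2}$.
\end{proof}

\begin{lem}\label{loc}
Let $s\le0$, $0<b'<b<\frac12$ and $\sigma=s+3b'-\frac12$. For every bounded interval $J$,
\[
\|\eta(x)\one_J(t)w\|_{Y^\sigma}\lesssim|J|^{b-b'}\|w\|_{X_{s,b}} .
\]
\end{lem}

\begin{proof}
The time cutoff is treated in the usual way. We have $\|\one_Jf\|_{H^b}\lesssim\|f\|_{H^b}$ by (S1), and $\|\one_Jf\|_{L^2}\lesssim|J|^b\|f\|_{H^b}$ by the H\"older and Sobolev inequalities. Interpolate, and apply the result to $e^{-it(\xi^3+a\xi)}\mathcal F_xw(\xi,t)$ for each $\xi$. This gives $\|\one_Jw\|_{X_{s,b'}}\lesssim|J|^{b-b'}\|w\|_{X_{s,b}}$.

It remains to show that $\|\eta w\|_{Y^\sigma}\lesssim\|w\|_{X_{s,b'}}$. Put $d=\la\tau-\xi^3-a\xi\ra$ and $A=(m\Lambda^2/d)^{b'}$. We claim that $\int_IA^2d\xi\lesssim1$ for all $\tau$ and all unit intervals $I$.

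On $I$, the weights $m$ and $\Lambda$ vary by bounded factors. If $m$ is large, then $d\approx m\Lambda^2$ and $A\approx1$. If $\Lambda$ is bounded, so is $A$. In the remaining case $m\approx1$ and $|\xi|\approx\Lambda$ is large. The substitution $y=\tau-\xi^3-a\xi$ then gives
\[
\int_IA^2d\xi\lesssim\Lambda^{4b'-2}\int_{|y|\lesssim\Lambda^2}\la y\ra^{-2b'}dy\lesssim1,
\]
which proves the claim.

Since $s\le0$ and $m\le\Lambda$, we have $\Lambda^\sigma m^{1/2}\le\la\xi\ra^s(m\Lambda^2)^{b'}$. Let $g=\la\xi\ra^sd^{b'}|\hat w|$. The rapid decay of $\hat\eta$, the Cauchy--Schwarz inequality and the claim yield
\[
\Lambda^{2\sigma}m\,|\widehat{\eta w}|^2\lesssim\Big(\int\la\xi-\xi'\ra^{-2}(Ag)(\xi',\tau)\,d\xi'\Big)^2\lesssim\int\la\xi-\xi'\ra^{-2}g(\xi',\tau)^2\,d\xi' .
\]
Integrate in $\xi$ and $\tau$.
\end{proof}

\begin{prop}\label{fix}
Let $-1<s\le0$, $\frac{2-s}6<b<\frac12$ and $r>0$. There are $T^*\in(0,T]$ and a Lipschitz map $(\phi,\vec h)\mapsto u$, from the ball of radius $r$ in $D_{s,T}$ into $E^s$, such that $u$ solves \eqref{P} on $Q_{T^*}$. For every $T'\le T$, problem \eqref{P} has at most one solution in $X^{T'}_{s,b}$.
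\end{prop}

\begin{proof}
Choose $b'\in(\frac{2-s}6,b)$. Then $\sigma=s+3b'-\frac12>\frac{s+1}2>0$, so we can choose $s'$ with $s<s'<\min(\sigma,2\sigma-1)$. With $\epsilon=2(b-b')$, Lemmas \ref{bil} and \ref{loc} give
\begin{equation}\label{key}
\|\eta^2\one_Jvw\|_{N^{s'}}\lesssim|J|^\epsilon\|v\|_{X_{s,b}}\|w\|_{X_{s,b}} .
\end{equation}
By \eqref{CS}, $Y^\sigma\subset C_xL^2_t$. So this product lies in $C_xL^1_t$, and $X^{T'}_{s,b}\subset C([0,L];L^2(0,T'))$.

\emph{Existence.} For $w\in E^s$ define
\[
\Gamma(w)=S\big(\phi,\vec h,-\tfrac12\eta^2\one_{(0,T^*)}(w+\chi)^2\big).
\]
By Proposition \ref{lin}(i), \eqref{key} and \eqref{emb}, with all norms taken in $E^s$,
\begin{gather*}
\|\Gamma(w)\|\le Cr+C(T^*)^\epsilon(1+\|w\|)^2,\\
\|\Gamma(v)-\Gamma(w)\|\le C(T^*)^\epsilon(1+\|v\|+\|w\|)\|v-w\| .
\end{gather*}
For small $T^*$, the map $\Gamma$ sends the ball of radius $2Cr$ into itself and is a contraction with constant $\frac12$. Its fixed point solves \eqref{P} on $Q_{T^*}$. It is Lipschitz in the data, because they enter $\Gamma$ through a bounded linear term.

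\emph{Uniqueness.} Let $u,\tilde u\in X^{T'}_{s,b}$ be solutions with the same data, and let $v\in X_{s,b}$ extend $u+\tilde u+2$. Suppose that $u=\tilde u$ for $t<t_0$, where $0\le t_0<t_1\le T'$. Let $w\in X_{s,b}$ be any extension of $u-\tilde u$ from $Q_{t_1}$. By Lemma \ref{uniq},
\[
u-\tilde u=S\big(0,0,-\tfrac12\eta^2\one_{(t_0,t_1)}vw\big)\quad\text{on }Q_{t_1}.
\]
Use \eqref{key} and take the infimum over $w$:
\[
\|u-\tilde u\|_{X^{t_1}_{s,b}}\le C(t_1-t_0)^\epsilon\|v\|_{X_{s,b}}\|u-\tilde u\|_{X^{t_1}_{s,b}} .
\]
So $u=\tilde u$ on $Q_{t_1}$ whenever $t_1-t_0$ is less than a fixed positive number. Starting from $t_0=0$, we reach $T'$ in finitely many steps.
\end{proof}

Theorem \ref{T2} follows from Proposition \ref{fix} and \eqref{emb}.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Existence and continuous dependence.} Proposition \ref{fix} with $s=0$ gives $T^*$ and a function $u_0\in E^0$ whose restriction $u$ to $Q_{T^*}$ solves \eqref{P}. Choose $0=s_0<s_1<\dots<s_M=s$, none of them a half-integer, with $s_{i+1}<s_i+1$.

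Suppose that $u_i\in E^{s_i}$ extends $u$. By \eqref{emb} and Lemma \ref{bil} with $\sigma=s_i+1$, the flux $F=-\frac12(u_i+\chi)^2$ lies in $C_xL^1_t$, and in $N^{s'}$ for every $s'<s_i+1$. So Proposition \ref{lin}(ii), at regularity $s_{i+1}$, defines
\[
u_{i+1}=S(\phi,\vec h,F)\in E^{s_{i+1}} .
\]
By Lemma \ref{uniq}, $u_{i+1}$ extends $u$ provided that \eqref{van} holds at regularity $s_{i+1}$.

To check this, let $y$ be as in Proposition \ref{lin}(ii). On $Q_{T^*}$, both $w=u$ and $w=y$ satisfy
\[
w_t=-w_{xxx}-\tfrac12\partial_x(u+1)^2,\qquad w(\cdot,0)=\phi .
\]
Let $q=s_i$ for $w=u$ and $q=s_{i+1}$ for $w=y$. We claim that, for $3n\le q$,
\[
\partial_t^nw\in C([0,T^*];H^{q-3n}(0,L)),\qquad\partial_t^nw(\cdot,0)=\phi_n .
\]
This follows by induction on $n$, first for $u$ and then for $y$. In the step from $n-1$ to $n$, we know that $u$ is of class $C^{n-1}$ in time with values in $H^{s_i-3n+3}$. This space is an algebra, since $s_i-3n+3>2$. Hence $\partial_t^{n-1}\partial_x(u+1)^2$ is continuous with values in $H^{s_i-3n+2}\subset H^{q-3n}$, and Leibniz's rule gives the value $\phi_n$.

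If $3n+j<s_{i+1}-\frac12$, it follows that $\partial_t^n\partial_x^jy$ is continuous on $\overline{Q_{T^*}}$. Its value at $(x_j,0)$ is $\phi_n^{(j)}(x_j)=h_{j+1}^{(n)}(0)$. This is \eqref{van}.

Thus $u_M\in E^s$ extends $u$, and $u\in Z_{s,T^*}$ by \eqref{emb}. Each $u_{i+1}$ is a continuous quadratic polynomial in $(\phi,\vec h,u_i)$. So $u_M$ is Lipschitz in the data on the ball of radius $r$.

\emph{Uniqueness.} Let $u\in Z_{0,T^*}$ be a solution. Extend $u+1$ to $w\in L^\infty_tL^2_x\cap L^2_tH^1_x$ on $\R^2$, vanishing for $t\notin(0,T^*)$. Then $F=-\frac12w^2$ lies in $L^2(\R^2)\cap L^1_tH^1_x$, so $\hat F\in L^2\cap L^\infty_\tau L^1_\xi$. For $s'<-\frac12$ we have $\rho^{s'-1}\in L^2(d\tau)$, and hence $F\in N^{s'}$. By Proposition \ref{lin}(i) and Lemma \ref{uniq}, $u$ is the restriction of an element of $E^{-3/4}$. The uniqueness part of Proposition \ref{fix} now applies with $s=-\frac34$.
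\end{proof}

\section{Concluding remarks}

We first explain the choice of $D_{s,T}$ for $s\le-\frac12$. Since point values are not continuous on $H^{1/2}$, there are $\Phi_n\in C^\infty[0,L]$, equal to $0$ near $0$ and to $1$ near $L$, with $\Phi_n\to0$ in $H^{1/2}(0,L)$. The functions $f_n=\Phi_n'\in C_c^\infty(0,L)$ tend to $0$ in the quotient norm of $H^s(0,L)$ for every $s\le-\frac12$. On the line, however, (S1) gives
\[
f_n=(\one_{(0,L)}\Phi_n)'+\delta_L\longrightarrow\delta_L\quad\text{in }H^{-3/5}(\R).
\]
By Theorem \ref{T2}, the solutions with data $(f_n,0)$ exist on a common time interval. They converge in $C_tH^{-3/5}_x$ to the solution with data $(\delta_L,0)$. They also extend to elements of $E^{-1/2}$, because for $s=-\frac35$ one can take $s'>-\frac12$ in \eqref{key}.

The limit is not zero on any interval $(0,T')$, since $u=0$ violates \eqref{weak} when $\psi(L,0)\ne0$. So for $-1<s\le-\frac12$, no solution map that gives the usual solutions for smooth data is continuous in the quotient norms. The boundary conditions in \eqref{P} detect a mass placed at the corner $(L,0)$, and the data must record it.

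For $-1<s<-\frac12$, every pair in $H^s(0,L)\times\HH^s(0,T)$ does have a representative in $D_{s,T}$. Write $\phi=\Phi'$ and $h_3=H'$, where $\Phi\in H^{s+1}(0,L)$ and $H\in H^{(s+2)/3}(0,T)$ have mean zero. Replace $\phi$ and $h_3$ by $(\one_{(0,L)}\Phi)'$ and $(\one_{(0,T)}H)'$, and extend $h_1$ and $h_2$ by zero. By (S1) this is a bounded linear map into $D_{s,T}$. With this or any other fixed bounded linear choice, Theorem \ref{T2} gives existence, uniqueness and Lipschitz dependence for data in the quotient spaces.

\medskip
Finally, the threshold $s=-1$ is visible in Lemma \ref{bil}: the function $\rho^{-3/2}$ just fails to be square integrable in $\tau$. For the KdV--Burgers equation on the line, the endpoint was reached by Molinet and Vento \cite{MV}. Our argument does not settle the corresponding question here.

\medskip\noindent
{\bf Question 4.1.} \emph{Is \eqref{P} locally well-posed for $s=-1$?}

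\end{document}
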